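# Self-similar cascades in a solid-state laser with injection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a solid-state laser with optical injection near the edge of its locking range, for detunings comparable to the relaxation frequency. Simulations have long indicated that a self-similar cascade of periodic windows accumulates there. We prove that such cascades exist, directly from the rate equations and without numerical input. When the stiffness $\sigma$ vanishes, there are infinitely many different cascades, each with infinitely many windows of stable pulsation. We find the asymptotic positions, periods, and Floquet multipliers, and show that the $n$th window has width of order $n^{-3}$. These results hold at the scaled detuning $\delta=1$ of the original simulations, and at every $\delta>\sqrt{2/3}$ outside a discrete set. For small $\sigma>0$, an infinite cascade survives at a critical detuning close to $1$. At a fixed admissible detuning the cascade breaks off, after a number of windows of order $\sigma^{-1/2}$ if $\delta\ne1$ and of order $\sigma^{-3/2}$ if $\delta=1$.

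## I. Introduction

The equation
$$
\frac{dz}{dt}=\mu+z^2 \tag{1}
$$
describes the bottleneck left behind when a locked state disappears in a saddle-node bifurcation. For small $\mu>0$, a trajectory needs a time of about $\pi/\sqrt\mu$ to get through. In Adler's theory of locking [1], the only consequence is that phase slips become rare near threshold.

A solid-state laser, however, also has relaxation oscillations. If these survive the bottleneck, their phase at the exit matters, and that phase runs through infinitely many cycles as $\mu\to0$. One may then expect the same bifurcations to occur over and over.

Yeung and Strogatz [2] discovered such a cascade numerically. They attributed it to a combined saddle-node and Hopf bifurcation with global reinjection, and obtained scaling laws from a resonance argument, while stressing that they had no proof. The closest later work is that of Krauskopf and Wieczorek [3]. Using numerical continuation, they explained the windows as regions of winding periodic orbits that accumulate at a saddle-node Hopf point.

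The dynamics near that point has also been explored through averaged equations and through models with a built-in reinjection [4–6]. Rigorous results are available on bifurcations near assumed heteroclinic cycles [7], on local bifurcations of locked states [8], and on the integrability and behavior at infinity [9] of the reversible laser model of Politi, Oppo, and Badii [10]. To our knowledge, no infinite cascade has been proved to exist in the laser equations themselves.

A proof must establish three global facts. Trajectories that leave the bottleneck must return to it. They must return with a nonzero relaxation oscillation, since otherwise there is no phase to remember. Finally, some of the resulting periodic orbits must be stable.

We establish all three by following a special trajectory that runs from the bottleneck to infinite gain. Its neighbors emit one large pulse and then come back, and their return map can be calculated. This reveals an infinite family of cascades, distinguished by pulse height. Their windows are much narrower than those plotted in Ref. [2], and we do not prove that the particular sequence plotted there is infinite.

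Section II sets up the equations and states the result. The passage through the bottleneck is analyzed in Sec. III. In Secs. IV and V we prove that reinjection occurs and that it excites an oscillation. Section VI treats the pulse, and Sec. VII assembles the windows. Some unsolved problems are collected at the end.

## II. Formulation of the Problem

### A. Scaling and symmetry

In the frame of the drive, the field $E_2$ and gain $F_2$ obey [2]
$$
\frac{dE_2}{d\tau}=(F_2-1+i\Delta)E_2+k,\qquad
\frac{dF_2}{d\tau}=\sigma(B-F_2-F_2|E_2|^2).
$$
Here $\Delta$ is the detuning, $k$ is the injection strength, and $\sigma$ is the ratio of the photon lifetime to the fluorescence time. The pump $B>1$ is fixed throughout. With $\Omega=\sqrt{\sigma(B-1)}$, put
$$
t=\Omega\tau,\qquad E_2=\sqrt{B-1}\,E,\qquad F_2=1+\Omega u,
$$
$$
\delta=\frac{\Delta}{\Omega},\qquad \kappa=\frac{k}{\Omega\sqrt{B-1}},\qquad \nu=\sqrt{\frac{\sigma}{B-1}}.
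$$
Then
$$
\dot E=(u+i\delta)E+\kappa,\qquad
\dot u=1-|E|^2-\nu u\,[1+(B-1)|E|^2]. \tag{2}
$$
We write $E=x+iy=Xe^{i\Phi}$. The cascade of Ref. [2] was computed at $B=2$ and $\delta=1$, where the two scalings agree.

By $\sigma=0$ we mean Eq. (2) with $\nu=0$. This system is reversible [10]: the map
$$
R:(x,y,u)\mapsto(-x,y,-u)
$$
takes trajectories to trajectories and reverses time. Its solutions exist for all time, since
$$
\frac{d}{dt}\,\frac{X^2+u^2}{2}=u+\kappa x. \tag{3}
$$

### B. The threshold

Fixed points of Eq. (2) satisfy
$$
|E|^2=\frac{1-\nu u}{1+\nu(B-1)u},\qquad \kappa^2=(u^2+\delta^2)|E|^2.
$$
For small $\nu$, the resulting function $\kappa(u)$ has a nondegenerate local minimum $\kappa_c=\delta+O(\nu^2)$ at $u_c=\nu B\delta^2/2+O(\nu^3)$. Two fixed points merge there. Write the eigenvalues at this fold as $0$ and $-\gamma\pm i\omega$. When $\nu=0$, the fold is at $(E,u)=(i,0)$, with $\gamma=0$ and $\omega^2=\delta^2+2$.

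The trace of the Jacobian is $2u-\nu B/[1+\nu(B-1)u]$. Combining this with $d\kappa/du=0$ gives
$$
\gamma=\frac{u_c\,(1-\delta^2-\nu u_c-u_c^2)}{\delta^2+u_c^2}
=\frac{\nu B}{2}(1-\delta^2)+O(\nu^3). \tag{4}
$$
Hence, for small $\nu>0$, the damping $\gamma$ vanishes at a detuning
$$
\delta_*(\nu)=1-\tfrac18B(B+2)\nu^2+O(\nu^4). \tag{5}
$$
This is the familiar saddle-node Hopf point [3,4,8].

### C. The main result

We measure the distance below threshold by a large real number $N$:
$$
\kappa=\kappa_c-\frac{C(\delta,\nu)}{N^2},\qquad C(\delta,0)=\frac{(\delta^2+2)^3}{8\delta}. \tag{6}
$$
The smooth function $C$ is defined in Sec. III A. Our periodic orbits are sorted into *types*, labeled by a large integer $j$ and defined in Sec. VI C. In each period, an orbit of type $j$ traverses the bottleneck and emits one large pulse, of height $X=2\pi j/\delta+O(1)$.

We will prove the following. There is a set $\mathcal D\subset(\sqrt{2/3},\infty)$ that has no accumulation point in this interval and does not contain $1$. Fix any $\delta_0>\sqrt{2/3}$ outside $\mathcal D$. Then there is a constant $\beta$, and for all large $j$ there are positive numbers $\rho_j$ and $\epsilon_j$, with $\epsilon_j\to0$, and an interval $J_j\subset(0,\epsilon_j)$ of positive length. Whenever
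$$
|\delta-\delta_0|+\nu+1/N<\rho_j,\qquad |\gamma|N\le\tfrac12, \tag{7}
$$
these have the following properties.

- **(a)** If $N\in n+\beta+J_j$ for an integer $n$, and $|\gamma|N<\rho_j$, then Eq. (2) has a linearly stable periodic orbit of type $j$. Both of its nontrivial Floquet multipliers are within $\epsilon_j$ of $e^{-\pi\delta_0}$. For fixed $j$, its period is $2\pi n/\omega+O(1)$.
- **(b)** There is no orbit of type $j$ unless $\operatorname{dist}(N-\beta,\mathbb Z)+|\gamma|N<\epsilon_j$.
- **(c)** If $\nu=0$, the orbit in (a) continues as a stable orbit over an interval of $\kappa$ on which $|N-n-\beta|<\epsilon_j$. At each end of this window, a multiplier reaches the unit circle.

The conditions on $\gamma$ hold automatically if $\nu=0$ or $\delta=\delta_*(\nu)$. In both cases, therefore, the cascade is infinite.

## III. The Bottleneck

In this section we show that, in suitable coordinates, the bottleneck multiplies the oscillation amplitude by a complex number. We assume only that $\delta_0^2>2/3$.

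### A. Normal form

Move the fold to the origin, and use a real coordinate $z$ and a complex coordinate $w$ along the eigenspaces. For $\nu=0$, let $\eta=y-1$, $\chi=\delta x+u$, and $\varepsilon=\kappa_c-\kappa$, and take
$$
z=\frac{\delta^2u-2\delta x}{\omega^4},\qquad w=\eta-\frac{i\chi}{\omega}. \tag{8}
$$
Then $u=\omega^2z+2\chi/\omega^2$ and $x=-\omega^2z/\delta+\delta\chi/\omega^2$. The symmetry becomes $R(z,w)=(-z,\bar w)$, and
$$
\dot z=\frac{2\delta\varepsilon-\delta^2(x^2+\eta^2)-2\delta ux}{\omega^4},\qquad
\dot w=i\omega w+u\eta+\frac i\omega(x^2+\eta^2-\delta ux+\delta\varepsilon).
$$
In $\dot z$, the coefficients of $\varepsilon$, $z^2$, and $|w|^2$ are $\mu_1$, $1$, and $-b$. In $\dot w$, the coefficient of $zw$ is $a$. Their values are
$$
\mu_1=\frac{2\delta}{\omega^4},\qquad b=\frac{\delta^2(\delta^2+3)}{\omega^6}>0,\qquad a=\delta^2+1>\frac53. \tag{9}
$$

Since the eigenvalues are simple, the coordinates and coefficients extend analytically to small $\nu$. We scale $z$ so that the coefficient of $z^2$ remains $1$, and write the coefficient of $zw$ as $a+i\tilde a$. Set $\mu=\mu_1\varepsilon$ and $N=\omega/(2\sqrt\mu)$. This is Eq. (6), with $C=\omega^2/(4\mu_1)$.

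Now assign weight one to $z,w,\bar w$ and weight two to $\mu$, and fix an integer $\ell>\max(5,a+2)$. By the usual polynomial changes of variables [11], remove all nonresonant terms of weight two. Then remove from $\dot w$ all terms of weight less than $\ell$ that involve only $z$ and $\mu$. Every divisor has imaginary part equal to a nonzero multiple of $\omega$, so these changes are analytic in $(\delta,\nu)$.

With $s=\sqrt{\mu+z^2}$, the result in any region $|w|=O(s)$ is
$$
\dot z=f(z)-b|w|^2+O(s^2|w|),\qquad
\dot w=g(z)w+O(s^2|w|+s^\ell), \tag{10}
$$
where
$$
f=s^2+f_3+O(s^4),\qquad g=i\omega-\gamma+(a+i\tilde a)z.
$$
Here $f_3$ is a combination of $z^3$ and $\mu z$. The remainders in Eq. (10) are analytic, and their derivatives in $w,\bar w$ are $O(s^2)$.

Each change of variables is uniquely determined by the terms it removes, so it commutes with $R$ when $\nu=0$. In that case $f$ is even and $g(-z)=-\overline{g(z)}$.

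### B. Passage through the bottleneck

Let $\Sigma_\pm$ be the sections $z=\pm h$, with $h$ small. In this subsection, $o(1)$ refers to the limit $(\delta,\nu,\mu)\to(\delta_0,0,0)$ with $h$ fixed and $|\gamma|N\le1/2$. The last condition implies $|\gamma|\le\sqrt\mu$.

On the two halves $0\le\pm z\le h$, define
$$
\Lambda_\pm(z)=h^a\exp\int_{\pm h}^z\frac gf\,dz,\qquad Z=\frac{w}{\Lambda_\pm(z)}.
$$
We have $\operatorname{Re}(g/f)=(az-\gamma)/s^2+O(1)$ and $\int|\gamma|s^{-2}dz\le\pi$. So for $\mu\le h^2$, the ratio $|\Lambda_\pm|/s^a$ lies between positive constants independent of $h$.

Restrict $Z$ to any fixed disk, so that $w=O(s^a)$. If $h$ is small, then $\dot z>0$, and Eq. (10) gives
$$
\frac{dw}{dz}=\frac gf\,w+O\big(|w|\,(1+s^{a-2}+s^{2a-4})+s^{\ell-2}\big).
$$
The derivative of this remainder in $w,\bar w$ is $O(1+s^{a-2}+s^{2a-4})$. Because $a>5/3$, it follows that
$$
\frac{dZ}{dz}=O\big(|z|^{-2/3}|Z|+s^{\ell-2-a}\big), \tag{11}
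$$
and the derivative of the right side in $Z,\bar Z$ is $O(|z|^{-2/3})$.

These bounds are integrable, and they hold also when $\mu=\gamma=0$. Thus the two maps $Z(\pm h)\mapsto Z(0)$ are within $O(h^{1/3})$ of the identity in $C^1$. For each $z\ne0$, the right side of Eq. (11) and its derivative converge in our limit, uniformly on the disk. By dominated convergence and Gronwall's inequality, the two maps converge in $C^1$.

From now on we use their limits as coordinates on $\Sigma_\pm$, still denoted by $Z$. For $\nu=0$, the symmetry $R$ exchanges the two sections by $Z\mapsto\bar Z$. Matching $w$ at $z=0$ shows that the passage map $\Pi:\Sigma_-\to\Sigma_+$ is
$$
\Pi(Z)=\lambda Z+o(1)\quad\text{in }C^1,\qquad \lambda=\exp\int_{-h}^h\frac gf\,dz. \tag{12}
$$

To evaluate $\lambda$, use $1/f=s^{-2}-f_3s^{-4}+O(1)$. Then $g/f$ is the sum of $(i\omega-\gamma)/s^2$, an odd function of $z$, and a bounded function that converges for $z\neq0$. Since $\int_{-h}^hs^{-2}dz=\pi/\sqrt\mu-2/h+o(1)$, we obtain
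$$
\lambda=\exp\left[2\pi N\left(i-\frac\gamma\omega\right)+ic_0+o(1)\right]. \tag{13}
$$
The constant $c_0$ is real, because the symmetries of $f$ and $g$ give $|\lambda|=1$ when $\nu=0$. Similarly, $dt/dz=1/f+O(|z|^{-2/3})$, so the passage takes a time $2\pi N/\omega+O(1)$.

### C. Discussion

Suppose that at threshold the flow carries part of $\Sigma_+$ back to $\Sigma_-$ by a map $G$. Let $N=n+\varphi$, with $\varphi$ fixed, $n\to\infty$, and $\gamma N\to0$. By Eqs. (12) and (13), the return maps converge in $C^1$, on compact subsets of the domain of $G$, to
$$
Z\mapsto e^{i(2\pi\varphi+c_0)}G(Z). \tag{14}
$$
Every hyperbolic periodic point of this map therefore reappears for all large $n$. This is the precise sense in which the bifurcation diagram is self-similar.

The idea of taking a limit with the passage phase held fixed comes from the theory of saddle-node cycles [12] and of parabolic implosion [13]. Our remaining task is to show that $G$ exists and to calculate it. In Secs. IV–VI we set $\nu=0$ and $\kappa=\delta$.

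## IV. Reinjection

### A. A trajectory from infinity

While $X<1$, we can use $u$ as the independent variable:
$$
\frac{dE}{du}=\frac{(u+i\delta)E+\delta}{1-|E|^2}. \tag{15}
$$
Put $E=E_0+D$, where $E_0=-\delta/(u+i\delta)$. A solution on $u\ge u_0$ is obtained from
$$
D(u)=-\int_u^\infty e^{-(v^2-u^2)/2-i\delta(v-u)}
\left[\frac{(v+i\delta)|E|^2}{1-|E|^2}D-\frac{dE_0}{dv}\right]dv. \tag{16}
$$
On the ball $\sup u^2|D|\le1$, the bracket is $O(v^{-2})$ and has Lipschitz constant $O(v^{-1})$. The integration gains a factor $O(u^{-1})$. Hence Eq. (16) defines a contraction for large $u_0$. Its fixed point is a trajectory $\Gamma_+$ with
$$
E_+(u)=-\frac{\delta}{u+i\delta}+O(u^{-3}),\qquad \frac{dE_+}{du}=O(u^{-2}). \tag{17}
$$
The mirror image $\Gamma_-=R\Gamma_+$ arrives from $u=-\infty$ with the same expansion. We now show that $\Gamma_-$ ends at the fold point.

### B. A trapping region

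Let $p=x/\delta$, and define
$$
K=2p(p-u)-x^2-(y-1)^2,\qquad
V=\frac{x^2+y^2+u^2}{2}-\ln y+\frac{x^2}{2y}.
$$
Differentiation along $\dot x=ux-\delta(y-1)$, $\dot y=uy+\delta x$, $\dot u=1-x^2-y^2$ gives the exact identities
$$
\dot K=-2(p-u)K+2p\,[p^2+(p-u)^2], \tag{18}
$$
$$
\dot V=\frac{x^2}{2y^2}\,(uy-\delta x). \tag{19}
$$
By Eq. (17), at early times $\Gamma_-$ lies in the region
$$
x>0,\qquad y>0,\qquad K>0,\qquad uy-\delta x<0. \tag{20}
$$

It can never leave. As long as $x>0$, Eq. (18) keeps $K$ bounded away from zero on finite time intervals. But $K\le0$ when $x=0$, so both $x$ and $K$ remain positive. The equation for $\dot y$ then keeps $y$ positive.

For the last inequality, consider a point with $uy=\delta x$, $x>0$, $y>0$, and $K\ge0$. The condition $K\ge0$ gives $u\le p(1-\delta^2/2)$, while $u=\delta^2p/y$. Such a point can exist only if
$$
\delta^2<2,\qquad y\ge\frac{2\delta^2}{2-\delta^2}>\max(1,\delta),
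$$
where we have used $\delta^2>2/3$. At that point,
$$
\frac{d}{dt}(uy-\delta x)=(y-1)(\delta^2-y-y^2)+\frac{x^2(\delta^2-y^2)}{y}<0. \tag{21}
$$
So the region (20) is forward invariant.

Consequently $V$ decreases along $\Gamma_-$. Its sublevel sets are compact subsets of the half-space $y>0$, so $\Gamma_-$ has a compact invariant limit set on which $\dot V=0$. Equations (19) and (21) force $x\equiv0$ on that set. Then $\dot x=0$ gives $y\equiv1$, and $\dot y=0$ gives $u\equiv0$. Thus $\Gamma_-$ tends to $(E,u)=(i,0)$.

### C. The final approach

To apply Sec. III, we need $w=O(|z|^a)$ along $\Gamma_-$. The inequalities $K>0$ and $p>0$ imply
$$
2p-u>0,\qquad 2|E-i|^2+u^2<(2p-u)^2.
$$
By Eq. (8), $z<0$ and $m=|w|/|z|$ is bounded. Near the origin these properties survive the nonlinear changes of variables.

Equation (10) now gives $\dot z=z^2[1-bm^2+O(z)]$ and
$$
\dot m\le-|z|\,[a-1+bm^2+O(z)]\,m+O(|z|^{\ell-1}).
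$$
Since $\dot z=O(z^2)$, the integral $\int|z|\,dt$ diverges. As $a>1$ and $b>0$, it follows that $m\to0$.

We can therefore use $\zeta=-\ln|z|$ as time, with
$$
\frac{dm}{d\zeta}\le-[a-1+O(|z|+m^2)]\,m+O(e^{-(\ell-2)\zeta}).
$$
This shows first that $m$ decays exponentially in $\zeta$. The term $O(|z|+m^2)$ is then integrable, and so $m=O(e^{-(a-1)\zeta})$, as required.

The bound does not depend on $h$. We may thus choose first a sufficiently large disk in Sec. III B, and then $h$. The trajectory $\Gamma_-$ crosses $\Sigma_-$ at some point $\bar Z_*$ well inside the disk, and $\Gamma_+$ crosses $\Sigma_+$ at $Z_*$.

## V. The Residual Oscillation

Let $\mathcal D$ be the set of $\delta>\sqrt{2/3}$ for which $Z_*=0$, or equivalently $w=o(|z|^a)$ along $\Gamma_-$. At such a detuning, $\Gamma_-$ would enter the bottleneck without oscillating. We show that this is exceptional.

### A. The case $\delta=1$

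Here the equations have a very accurate rational approximate solution,
$$
\hat E=i+\frac3t-\frac{6i}{t^2}-\frac6{t^3},\qquad \hat u=-\frac3t.
$$
Substitution shows that
$$
\frac{d\hat E}{dt}=(\hat u+i)\hat E+1,\qquad
\frac{d\hat u}{dt}=1-|\hat E|^2+\frac{36}{t^6}. \tag{22}
$$
Suppose that $Z_*=0$. We will show that $\Gamma_-$ must then follow this curve backward into the region $y<0$.

First compare the two curves as $t\to\infty$. Gronwall's inequality, applied to Eq. (11) from $z=0$, gives $w=O(|z|^{\ell-1})=O(t^{-5})$ on $\Gamma_-$.

The normal-form coordinates of the approximate solution are convergent series in $1/t$, with $\hat z\sim-1/t$ and $\hat w=O(t^{-2})$. They satisfy Eq. (10) up to $O(t^{-6})$. In the second equation of (10), the derivative of $\hat w$ and all the other terms containing $\hat w$ are small compared with $i\omega\hat w$. Hence $\hat w=O(t^{-6})$.

On both curves, then, $\dot z=f(z)+O(t^{-6})$, so that $\int dz/f=t+\text{const}+O(t^{-3})$. After a shift of time along $\Gamma_-$, we have $z-\hat z=O(t^{-5})$. Therefore
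$$
W\equiv\sqrt{2|D|^2+d^2}=O(t^{-5}),\qquad\text{where } D=E-\hat E,\quad d=u-\hat u.
$$

Next integrate backward. The differences obey
$$
\dot D=(\hat u+d+i)D+d\hat E,\qquad
\dot d=-2\operatorname{Re}(\bar D\hat E)-|D|^2-36t^{-6}.
$$
The terms containing $\hat E$ cancel from $W\dot W$, leaving
$$
W\dot W=(2\hat u+d)|D|^2-36\,d\,t^{-6}.
$$
Now $|D|^2\le W^2/2$ and $|d||D|^2\le W^3/(3\sqrt3)\le W^3/5$. So $-\dot W\le3W/t+W^2/5+36t^{-6}$ almost everywhere, and
$$
t^3W(t)\le\frac{18}{t^2}+\frac15\int_t^\infty v^3W(v)^2\,dv. \tag{23}
$$

In particular, $t^5W<19$ for large $t$. Moreover, if $v^5W(v)\le20$ for all $v\ge t$, where $t\ge2$, then Eq. (23) gives
$$
t^5W(t)\le18+\frac{40}{3t^4}<19.
$$
By continuity, this bound holds all the way down to $t=2$. Thus
$$
|D(2)|<\frac{19}{32\sqrt2}<\frac12.
$$
But $\operatorname{Im}\hat E(2)=-1/2$, so $y(2)<0$. This contradicts (20), and therefore $1\notin\mathcal D$.

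### B. General detuning

We claim that $\mathcal D$ is locally the zero set of a real-analytic function. It suffices to show that $\Gamma_-$ and the trajectory $Z=0$ both cross $\Sigma_-$ at values of $w$ that are analytic in $\delta$.

For $\Gamma_-$, regard $D$ and $\bar D$ as independent unknowns in Eq. (16) and its conjugate. The contraction is uniform for $\delta$ in a small complex neighborhood, so its fixed point is analytic in $\delta$. The flow over a finite time to a transversal section preserves analyticity.

For the trajectory $Z=0$, put $w=z^2v$ and $T=-1/z$ in Eq. (10). Then
$$
\frac{dv}{dT}=i\omega v+O\left(\frac{|v|+|\tilde v|}{|T|}+|T|^{2-\ell}\right),
$$
where $\tilde v$ replaces $\bar v$ and satisfies the companion equation with $-i\omega$. The remainders are holomorphic, with Lipschitz constants $O(1/|T|)$.

Work in the sector $|\arg(T-T_0)|<\pi/4$, with $T_0$ large and positive. Integrate the equation for $v$ from infinity along the ray through $T$ with direction $e^{-i\pi/4}$, and that for $\tilde v$ along the ray with direction $e^{i\pi/4}$. Both kernels decay exponentially, even for slightly complex $\delta$, and $|T|$ increases outward along both rays. We obtain a uniform contraction on a ball in the norm $\sup|T|^{\ell-2}(|v|+|\tilde v|)$.

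Its fixed point is analytic in $\delta$. By uniqueness, $\tilde v=\bar v$ when $T$ and $\delta$ are real. This real trajectory has $w=O(|z|^\ell)$, so it is the one with $Z=0$. Taking $h<1/T_0$ proves the claim.

The interval $(\sqrt{2/3},\infty)$ is connected and contains $1\notin\mathcal D$. By the identity theorem, $\mathcal D$ has no accumulation point in it. From now on we take $\delta=\delta_0\notin\mathcal D$.

## VI. Large Pulses

A trajectory close to $\Gamma_+$ follows it to a large gain $U$, emits a pulse, and returns along $\Gamma_-$. We now calculate the map $G$ for these trajectories. In this section, $o(1)$ refers to $U\to\infty$.

### A. Buildup of the field

Let $D=E-E_+(u)$, $P=1-|E_+|^2$, and $Y=2\operatorname{Re}(\bar E_+D)+|D|^2$. With a prime denoting $d/du$, Eq. (15) becomes
$$
D'=\frac{(u+i\delta)D+E_+'Y}{P-Y}
=\frac{u+i\delta}{P}D+\frac{2E_+'}{P}\operatorname{Re}(\bar E_+D)+O(|D|^2+u|D|^3). \tag{24}
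$$
The remainder has derivative $O(|D|+u|D|^2)$. Define
$$
\Theta(u)=\int_{u_0}^u\frac{v+i\delta}{P(v)}\,dv,\qquad
r(U)=U^{-1/2}e^{-\operatorname{Re}\Theta(U)},\qquad
\theta(U)=\operatorname{Im}\Theta(U).
$$
Then $(\ln r)'\le-U$, while $\theta$ is increasing and $\theta'=\delta+O(U^{-2})$.

Substitute $D=r(U)e^{\Theta(u)}\xi(u)$. This removes the first term on the right of Eq. (24). By Eq. (17), the second term becomes a real-linear operator of norm $O(u^{-3})$, independent of $U$. Its fundamental matrix therefore tends to an invertible limit.

For bounded $\xi$ and $u\le U$, we have $D=O(U^{-1/2}e^{-U(U-u)/2})$. Hence
$$
\int_{u_0}^U(|D|+u|D|^2)\,du=O(1/U).
$$
By Gronwall's inequality, the map $\xi(u_0)\mapsto\xi(U)$ converges in $C^1$, on bounded sets, to an invertible real-linear map.

The flow from $\Sigma_+$ to $u=u_0$ is a local diffeomorphism at $Z_*$, and $E_+(U)=O(1/U)$. So there is an invertible real-linear map $L$ such that the flow takes
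$$
Z=Z_*+rL\xi\quad\text{to}\quad u=U,\quad E=U^{-1/2}[e^{i\theta}\xi+o(1)], \tag{25}
$$
with an error that is small in $C^1$. We are free to multiply $r$ by a constant and to add a constant to $\theta$, adjusting $L$ accordingly. Since $Z_*\ne0$, we can use this freedom to arrange that
$$
L(1)=iZ_*. \tag{26}
$$

### B. The pulse

During the pulse we use the Toda energy of the free laser [14],
$$
H=\tfrac12(X^2+u^2)-\ln X,
$$
and set $X=A\operatorname{sech}v$, $u=-A\tanh v$. The exact equations are
$$
\dot H=\delta\left(X-\frac1X\right)\cos\Phi,\qquad
\dot\Phi=\delta-\frac{\delta\sin\Phi}{X},\qquad
\dot v=A-\frac{1+\delta\cos\Phi\sinh v}{A}.
$$
Let $\tilde H=H-\frac12U^2-\frac12\ln U$. At a point with $u=\pm U$ and $E=U^{-1/2}\xi$,
$$
\tilde H=-\ln|\xi|+\frac{|\xi|^2}{2U},\qquad \sinh v=\mp\frac{U^{3/2}}{|\xi|}. \tag{27}
$$

Take $\xi$ in a compact set that excludes $0$. We may then work in a region where $\tilde H=O(1)$ and $\cosh v=O(U^{3/2})$. There the relation $H=A^2/2-\ln A+\ln\cosh v$ gives $A=U+o(1)$ and $\partial A/\partial H=O(1/U)$. Hence $\dot v>0$, and
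$$
\frac{d\tilde H}{dv}=\delta\cos\Phi\operatorname{sech}v+O\left(\frac{\cosh v}{U^2}\right),\qquad
\frac{d\Phi}{dv}=O\left(\frac1U+\frac{\cosh v}{U^2}\right).
$$
The derivatives of the error terms in $(\tilde H,\Phi)$ satisfy the same bounds. Over the whole range of $v$, these bounds integrate to $O(U^{-1/2})$.

By Eq. (27), the initial and final values of $v$ have bounded derivatives with respect to $\tilde H$. The right sides above are $o(1)$ at those values, so the variation of the endpoints contributes only $o(1)$. Since $\int_{-\infty}^{\infty}\operatorname{sech}v\,dv=\pi$, Gronwall's inequality gives
$$
(\tilde H,\Phi)\mapsto(\tilde H+\pi\delta\cos\Phi,\ \Phi)+o(1)\quad\text{in }C^1.
$$
Thus the trajectory that starts at $u=U$, $E=U^{-1/2}\xi$ crosses $u=-U$ upward after the pulse, with
$$
E=U^{-1/2}\left[\xi\,e^{-\pi\delta\cos\arg\xi}+o(1)\right]. \tag{28}
$$

### C. The global map

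The rest of the trip is the mirror image of Sec. VI A. Hence $G$ is defined in a punctured neighborhood of $Z_*$. It is convenient to work with $S=R\circ G$, which is an involution by reversibility. Combining Eqs. (25) and (28), we find that in the coordinate $\xi$,
$$
S(\xi)=-e^{-2i\theta}\,\bar\xi\,e^{-\pi\delta\cos(\theta+\arg\xi)}+o(1), \tag{29}
$$
in $C^1$ on compact sets that exclude $0$.

Define $U_j$ by $\theta(U_j)=2\pi j$, and let $r_j=r(U_j)$. The sets
$$
\mathcal A_j=\{Z_*+r(U)L\xi:\ |\xi|=1,\ |\theta(U)-2\pi j|\le\pi/2\}
$$
are disjoint compact annuli that shrink to $Z_*$. On the inner and outer edges, $r/r_j$ tends to $0$ and $\infty$, respectively.

For fixed $j$, the trip from $\mathcal A_j$ to $\Sigma_-$ takes a bounded time. So $G$ persists there, continuously in $C^1$, when $(\delta,\nu,\kappa)$ is perturbed. We say that a periodic orbit has *type $j$* if it corresponds to a fixed point of $\Pi\circ G$ in $\mathcal A_j$. Its pulse height is $U_j+O(1)=2\pi j/\delta+O(1)$.

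## VII. Periodic Windows

We can now prove statements (a)–(c). The order of the limits matters. We first take $j$ large. We then choose $\rho_j$ so small that the errors in Eqs. (12) and (13), and the change in $G$ due to the parameters, are negligible in $C^1$, even after rescaling by the inner radius of $\mathcal A_j$. Below, $o(1)$ refers to $j\to\infty$ with this choice.

### A. Existence and stability

The return map is $(\Pi\circ R)\circ S$, and $\Pi\circ R$ is $Z\mapsto\lambda\bar Z$ up to a negligible error. Suppose that
$$
\lambda=\frac{Z_*}{\bar Z_*}\,e^{ir\alpha}, \tag{30}
$$
with $\alpha$ real and bounded. Then $Z\mapsto\lambda\bar Z$ is the reflection in the line through $0$ and $Z_*$, followed by a rotation through $r\alpha$. The reflection reverses the vector $iZ_*=L(1)$ and has determinant $-1$. In the coordinate $\xi=\xi_1+i\xi_2$, we therefore have
$$
(\Pi\circ R)(\xi)=\alpha+M\xi+o(1),\qquad
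M=\begin{pmatrix}-1&c\\0&1\end{pmatrix}, \tag{31}
$$
where the real constant $c$ depends only on $L$ and $Z_*$. Its value will not be needed.

Take $U=U_j$. By Eqs. (29) and (31), the return map converges in $C^1$ to
$$
(\xi_1,\xi_2)\mapsto\big(\alpha+Q\,(\xi_1+c\xi_2),\ Q\,\xi_2\big),\qquad
Q=e^{-\pi\delta_0\xi_1/|\xi|}. \tag{32}
$$
On the positive real axis, $Q$ equals $q=e^{-\pi\delta_0}<1$ and its gradient vanishes. So for $1\le\alpha\le2$, the map (32) has the fixed point $\xi=\alpha/(1-q)$, with Jacobian
$$
q\begin{pmatrix}1&c\\0&1\end{pmatrix}.
$$
Both eigenvalues equal $q$. The fixed point persists under small $C^1$ perturbations, uniformly in $\alpha$, with eigenvalues near $q$. It lies in $\mathcal A_j$ for large $j$.

Finally, define $\beta$ and $J_j$ by
$$
e^{i(2\pi\beta+c_0)}=Z_*/\bar Z_*,\qquad J_j=\left[\frac{r_j}{2\pi},\frac{r_j}{\pi}\right].
$$
If $N\in n+\beta+J_j$ and $|\gamma|N<\rho_j$, then Eq. (13) gives Eq. (30) with $r=r_j$ and $1\le\alpha\le2$, up to a negligible error. The period is the passage time found in Sec. III B plus a time that is bounded for fixed $j$. This proves (a).

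### B. Gaps between the windows

If $Z\in\mathcal A_j$, then both $Z$ and $S(Z)$ equal $Z_*+o(1)$. A fixed point of the return map therefore requires $\lambda\bar Z_*=Z_*+o(1)$. Since $Z_*\ne0$, the modulus and argument of Eq. (13) give
$$
\gamma N=o(1),\qquad \operatorname{dist}(N-\beta,\mathbb Z)=o(1).
$$
This proves (b).

### C. How the windows end

Let $\nu=0$. We must rule out the possibility that the stable orbit simply drifts out of $\mathcal A_j$. We will show that any fixed point on the edge of $\mathcal A_j$ belongs to an $R$-symmetric orbit.

Rescale at the edge in question, so that $|\xi|=1$ and $\theta=2\pi j\pm\pi/2$. Suppose that $\xi$ is a fixed point, and let $\xi'=S(\xi)$. Both $S$ and $\Pi\circ R$ are exact involutions when $\nu=0$, so both exchange $\xi$ and $\xi'$. Since these two points are bounded and $|\lambda|=1$, Eq. (30) holds with $\alpha$ real and bounded.

Equation (31) gives $\operatorname{Im}\xi'=\operatorname{Im}\xi+o(1)$, whereas Eq. (29) gives
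$$
\xi'=\bar\xi\,e^{\pm\pi\delta_0\sin\arg\xi}+o(1). \tag{33}
$$
These are compatible only if $\xi$ and $\xi'$ both tend to $1$, or both tend to $-1$, along a subsequence.

If $\xi'\neq\xi$, let $\mathbf e$ be the unit vector along their difference. Both involutions reverse this difference. By $C^1$ convergence,
$$
M\mathbf e=-\mathbf e+o(1),\qquad DS(\xi)\,\mathbf e=-\mathbf e+o(1).
$$
The first relation forces $\mathbf e$ to be nearly real. But the limiting map in Eq. (33) fixes the real axis pointwise, so $DS(\xi)\,\mathbf e=\mathbf e+o(1)$. This is a contradiction for large $j$.

Hence $S(\xi)=\xi$. The orbit then contains a point and its mirror image, so $R$ maps it to itself. Its set of multipliers is invariant under inversion, and it cannot be linearly stable.

Now continue the orbit of (a) in $\kappa$ for as long as it remains linearly stable. It cannot reach the edge of $\mathcal A_j$, so by (b) the continuation stops within $|N-n-\beta|\le\epsilon_j$. By compactness, there is a limiting fixed point at either end. If both its multipliers were inside the unit circle, the implicit function theorem would extend the continuation. So at least one lies on the circle, which proves (c).

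### D. Discussion

Together with Eqs. (4)–(6), statements (a)–(c) give the following picture.

- If $\sigma=0$ and $\delta>\sqrt{2/3}$ is not in $\mathcal D$, there is an infinite cascade for every large $j$. Its $n$th window lies at
$$
\kappa_c-\kappa=\frac{(\delta^2+2)^3}{8\delta\,[n+\beta+O(\epsilon_j)]^2}.
$$
Since $d\kappa/dN=2C/N^3$, the width of that window lies between two positive, $j$-dependent multiples of $n^{-3}$.
- If $\sigma>0$ is sufficiently small and $\delta=\delta_*(\nu)$, there are still infinitely many windows of stable orbits of type $j$, separated by gaps. Here we use $\delta_0=1$. The number of types for which this holds tends to infinity as $\sigma\to0$.
- If $\delta=\delta_0$ and $j$ are fixed and $\sigma>0$ is small, the windows continue until $n$ is about $\rho_j/|\gamma|$. There are none with $\epsilon_j\le|\gamma|N\le1/2$. The unbroken run therefore has length of order $1/|\gamma|$. For $\delta\ne1$ this is of order $\sigma^{-1/2}$. For $\delta=1$, Eq. (4) gives $\gamma\sim-B^2(B+2)\nu^3/8$, and the length is of order $\sigma^{-3/2}$.

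At $\delta=1$, the leading terms for the positions and periods are $27/(8n^2)$ and $2\pi n/\sqrt3$. These, and the exponent for the widths, are the laws proposed heuristically in Ref. [2]. The $\sigma^{-3/2}$ law also suggests why the cascade computed there for $\sigma>0$ appeared to have no end: at the chosen detuning, the leading term of the damping vanishes.

The stability of our orbits has a simple interpretation. For $\nu=0$, the divergence of the flow is $2u$. By Eq. (3), the product of the multipliers of any periodic orbit is exactly $\exp(-2\kappa\oint x\,dt)$. A large pulse in phase with the drive contributes $\pi$ to this integral, in agreement with the determinant $q^2$ found above.

## VIII. Open Questions

The windows constructed here are very narrow, since $\ln r_j$ is of order $-j^2$. We have also not estimated how large $j$ or how small $\sigma$ must be. The wide windows of Refs. [2,3] presumably come from stable fixed points of the map (14) farther from $Z_*$. A validated computation of one such fixed point would prove that the corresponding sequence is infinite too.

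We do not know whether $\mathcal D$ is empty, nor what happens for $\delta^2\le2/3$. Our trapping argument fails there. For $\delta^2\le1/2$, the bound $s^{2a-4}$ in Sec. III B also ceases to be integrable, so the form of the self-similarity may itself change.

Finally, statement (c) does not identify the bifurcations that close a window, and we have proved it only for $\sigma=0$. Numerical continuation has revealed period doubling, tori, and small regions of chaos within the cascade [3]. The explicit maps (29) and (31) offer a way to study these analytically. A horseshoe for their composition, at any fixed $\theta$ and real $\alpha$, would recur for all large $j$ and $n$ when $\sigma=0$, and would establish chaos arbitrarily close to the locking threshold.
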